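\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\US}{\mathbf{S}}
\newcommand{\ov}{\mathcal{O}}
\newcommand{\tube}{\mathcal{T}}
\newcommand{\cpo}{\textsf{cpo}}

\begin{document}

\title[Central convex cross-sections]{Central convex cross-sections:\\ a short proof of Solomon's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quadric surface, oval, central symmetry, support function}

\begin{abstract}
A surface in $\R^3$ has the \emph{central plane oval property} if some plane cuts it transversally in an oval, and all ovals that arise in this way are centrally symmetric. Solomon proved that a complete connected $C^2$ surface with this property is a quadric or a cylinder over a central oval.

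We give a short, self-contained proof. The support function of the plane sections satisfies one first-order identity, and the shape of the surface can be read off from the odd and even parts of that identity. The argument works in every dimension.
\end{abstract}

\maketitle

\section{Introduction and overview}\label{sec:intro}

An \emph{oval} is a simple closed $C^2$ plane curve whose curvature is nowhere zero. It is \emph{central} if reflection in some point, its \emph{center}, carries it to itself. The ovals that planes cut from a quadric are ellipses, and those cut from a cylinder over a central oval are affine images of the base. In both cases they are all central. B.~Solomon \cite{cpo} showed that no other complete surface behaves in this way.

\begin{definition}[\cpo]\label{def:cpo}
Let $F:M\to\R^3$ be a $C^2$ immersion of a surface. A \emph{transverse oval} is a loop in $M$ that $F$ maps bijectively onto an oval in some plane, with $F$ transverse to that plane along the loop. The immersion has the \emph{central plane oval property}, or \cpo, if
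\begin{itemize}
\item it has at least one transverse oval, and
\item the image of each transverse oval is central.
\end{itemize}
\end{definition}

As in \cite{cpo}, the plane may also meet $F(M)$ elsewhere. We call $M$ \emph{complete} if its induced length metric is complete. Affine isomorphisms of $\R^3$ preserve both completeness and \cpo.

\textbf{Theorem \ref{thm:main}} (Main Theorem; Solomon \cite{cpo}).
\emph{If $M$ is connected and complete and the $C^2$ immersion $F:M\to\R^3$ has \cpo, then $F$ embeds $M$ as a cylinder over a central oval or as a connected component of a nonsingular quadric.}

For convex surfaces, results of this kind go back to Brunn, Blaschke \cite{b} and Olovjanischnikoff \cite{olov}. Local versions for convex bodies appear in \cite{jmm}. Solomon's theorem allows negative curvature, where the small ovals that Blaschke used do not exist.

The only earlier proof we know is that of \cite{cpo}, which Gur \cite{gur} extended to higher dimensions. It tilts a horizontal section and derives two third-order partial differential equations for the support function. These show that the horizontal sections are homothetic, and are either translates of one oval or ellipses. The curve of centers is then straightened by a separate argument in each case, and the proof ends with an appeal to an earlier theorem on surfaces of revolution \cite{sor}.

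We keep Solomon's idea of tilting the plane, and his intermediate goals and their names, but we use none of the results just mentioned. Write points of $\R^3$ as $(x,z)\in\R^2\times\R$. Cut the surface by the plane $z=a\cdot x+b$, project the section to $\R^2$, and let $H(u,a,b)$ be its support function. With or without \cpo, we have (Lemma \ref{lem:id})
\begin{equation}\label{eqn:intro}
\nabla_aH=H_b\,\nabla_uH .
\end{equation}
This is an analogue for support functions of Darboux's equation $x_a=x\,x_b$ for the point where a moving line $z=ax+b$ meets a plane curve, familiar from the converse of Abel's theorem \cite[Lemma 4.2.1]{pp}.

Under \cpo\ the odd part of $H$ is linear in $u$, and \eqref{eqn:intro} separates into an odd and an even equation. We use them in three steps.

\textbf{Proposition \ref{prop:split}} (Splitting Lemma).
\emph{Parallel sections are homothetic.} This comes from the odd equation.

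\textbf{Proposition \ref{prop:axis}} (Axis Lemma).
\emph{The centers of parallel sections lie on a line.} This comes from the even equation.

\textbf{Proposition \ref{prop:collar}} (Collar Theorem).
\emph{Near a transverse oval the surface is cylindrical or quadric.} This comes from putting the Axis Lemma back into the odd equation.

Each step takes a few lines and involves only first derivatives of $H$. What makes this possible is that we keep the slope $a$ as a variable, instead of setting it to zero after one variation. A continuation argument in \S\ref{sec:main} then gives the Main Theorem, and \S\ref{sec:dim} treats hypersurfaces.

\section{Oval and support function}\label{sec:ovals}

For $u\in\R^2\setminus\{0\}$, an oval $\ov\subset\R^2$ has exactly one point $X(u)$ at which $u$ is an outer normal. The \emph{support function}
\[
H(u):=\max_{x\in\ov}\,u\cdot x=u\cdot X(u)
\]
is positively homogeneous of degree one and determines $\ov$. If $\ov$ has center $c$, then $H(u)=c\cdot u+h(u)$, where $h$, the support function of $\ov-c$, is even and positive.

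\subsection*{Nearby sections}
Let $\Gamma$ be a transverse oval of $F$. Choose coordinates so that $F(\Gamma)$ lies in the plane $z=0$ and surrounds the origin. The composite of $F$ with $(x,z)\mapsto(x/|x|,z)$ maps $\Gamma$ bijectively to $\US^1\times\{0\}$, and by transversality its differential is invertible along $\Gamma$. It therefore maps a neighborhood of $\Gamma$ diffeomorphically onto some $\US^1\times(-\eta,\eta)$. So $F$ embeds that neighborhood as a tube
\[
\tube=\{f=0,\ |z|<\eta\},\qquad f(x,z):=|x|-\rho\bigl(x/|x|,z\bigr),
\]
where $\rho$ is positive and $C^2$.

For small $(a,b)\in\R^2\times\R$, consider the curve
\[
\ov(a,b):=\{x:\ f(x,\,a\cdot x+b)=0\},
\]
the projection of the section of $\tube$ by the plane $z=a\cdot x+b$. At $(a,b)=(0,0)$ its defining function has radial derivative $1$. By the implicit function theorem, the section is transverse for small $(a,b)$, and $\ov(a,b)$ is a radial graph $\{s(\omega,a,b)\,\omega:\omega\in\US^1\}$ with $s$ of class $C^2$. Nonzero curvature is an open condition, so there is a $\delta\in(0,\eta)$ such that these curves are ovals whenever $|a|,|b|<\delta$. We restrict $(a,b)$ to this range from now on.

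The unit normal of $\ov(a,b)$ is a $C^1$ function of $(\omega,a,b)$ with nonzero $\omega$-derivative. Hence the point $X(u,a,b)\in\ov(a,b)$ with outer normal $u$ is a $C^1$ function of all its variables, and so is the support function $H(u,a,b)=u\cdot X(u,a,b)$. Subscripts $b$ and $z$ will denote partial derivatives.

\begin{lem}\label{lem:id}
$\nabla_aH=H_b\,\nabla_uH$.
\end{lem}

\begin{proof}
Differentiating $f(X,a\cdot X+b)=0$ gives
\[
(\nabla_xf+f_z\,a)\cdot dX+f_z\,(X\cdot da+db)=0 .
\]
The vector $\nabla_xf+f_z\,a$ is the gradient of the function defining $\ov(a,b)$, so it is a nonzero multiple of $u$. Thus $u\cdot dX=\mu\,(X\cdot da+db)$ for some scalar function $\mu$, and
\[
dH=X\cdot du+u\cdot dX=X\cdot du+\mu X\cdot da+\mu\,db .
\]
That is, $\nabla_uH=X$, $\nabla_aH=\mu X$ and $H_b=\mu$.
\end{proof}

\section{Splitting}\label{sec:split}

Assume from now on that $F$ has \cpo. Projection to $\R^2$ is an affine isomorphism on each plane $z=a\cdot x+b$, so each $\ov(a,b)$ has a center $c(a,b)$, and
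\[
H(u,a,b)=c(a,b)\cdot u+h(u,a,b)
\]
with $h$ positive and even in $u$. The two summands are the odd and even parts of $H$, so $c$ and $h$ are $C^1$. Lemma \ref{lem:id} now reads
\[
\nabla_a(c\cdot u)+\nabla_ah=(c_b\cdot u+h_b)\,(c+\nabla_uh).
\]
As functions of $u$, the terms $h_b$ and $\nabla_ah$ are even, while $\nabla_uh$ is odd. The odd and even parts of the identity are therefore
\begin{align}
h_b\,\nabla_uh&=Au,\label{eqn:odd}\\
\nabla_ah&=h_b\,c+(c_b\cdot u)\,\nabla_uh,\label{eqn:even}
\end{align}
where the $2\times2$ matrix $A=A(a,b)$ is defined by
\begin{equation}\label{eqn:A}
Au:=\nabla_a(c\cdot u)-(c_b\cdot u)\,c .
\end{equation}
Take the inner product of \eqref{eqn:odd} with $u$. Euler's relation $u\cdot\nabla_uh=h$ gives
\begin{equation}\label{eqn:euler}
h\,h_b=u\cdot Au .
\end{equation}

\begin{prop}[Splitting Lemma]\label{prop:split}
There is a positive $C^1$ function $r$ such that
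\[
h(u,a,b)=r(a,b)\,h(u,a,0).
\]
\end{prop}

\begin{proof}
Fix $(a,b)$ and put $\lambda:=h_b/h$. By \eqref{eqn:euler} we have $\lambda h^2=u\cdot Au$, so $\lambda$ is $C^1$ in $u$ and homogeneous of degree zero. Differentiate this relation in $u$. Since $\lambda h\,\nabla_uh=Au$ by \eqref{eqn:odd}, we get
\begin{equation}\label{eqn:skew}
h^2\,\nabla_u\lambda=(A+A^{T})u-2Au=(A^{T}-A)u .
\end{equation}
The left side vanishes at a point $u\ne0$ where $\lambda$ is largest. A skew-symmetric $2\times2$ matrix with nontrivial kernel is zero, so $A^T=A$. Now \eqref{eqn:skew} shows that $\lambda=(\log h)_b$ does not depend on $u$. Integrating in $b$, we see that the positive $C^1$ function $r:=h(u,a,b)/h(u,a,0)$ does not depend on $u$ either.
\end{proof}

\begin{remark}
Formally, the two differential equations of \cite{cpo} result from setting $a=0$ and $u=(\cos\theta,\sin\theta)$ in \eqref{eqn:odd} and applying $\partial_\theta^2+1$. That operation eliminates $A$. We keep $A$, because its dependence on $b$ will determine the profile of the surface.
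\end{remark}

\section{Straightening the central curve}\label{sec:axis}

\begin{prop}[Axis Lemma]\label{prop:axis}
There are $C^1$ maps $p$ and $v$ such that
\[
c(a,b)=p(a)+b\,v(a).
\]
\end{prop}

\begin{proof}
Divide \eqref{eqn:even} by $h$:
\[
\nabla_a\log h=\lambda\,c+(c_b\cdot u)\,\nabla_u\log h .
\]
Subtract from this equation at $(a,b)$ the same equation at $(a,0)$. By the Splitting Lemma, $\nabla_u\log h$ does not depend on $b$. With $w:=c_b(a,b)-c_b(a,0)$, we thus obtain
\[
\nabla_a\log r(a,b)-(\lambda c)(a,b)+(\lambda c)(a,0)=(w\cdot u)\,\nabla_u\log h .
\]
The left side does not depend on $u$. If $w\neq0$, the right side vanishes for $u\perp w$ but not for $u=w$, because $u\cdot\nabla_u\log h=1$. Hence $w=0$, and $c$ is affine in $b$. Its coefficients $p$ and $v$ are $C^1$ because $c$ is.
\end{proof}

\section{Main theorem}\label{sec:main}

\begin{prop}[Collar Theorem]\label{prop:collar}
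Let $F$ have \cpo, and let $\Gamma$ be a transverse oval whose image lies in the plane $z=t$. Then $F$ embeds some neighborhood of $\Gamma$ as the union of the ovals
\begin{equation}\label{eqn:collar}
\bigl(c_0(z)+\sqrt{q(z)}\;\ov_0\bigr)\times\{z\},\qquad |z-t|<\delta .
\end{equation}
Here $\ov_0$ is an oval centered at the origin, $c_0$ is affine, and $q$ is a polynomial of degree at most two that is positive for $|z-t|<\delta$. Either $q$ is constant or $\ov_0$ is an ellipse.
\end{prop}

\begin{proof}
Translate to the position of \S\ref{sec:ovals}, so that $t=0$. Put $c_0(b):=c(0,b)$ and $q(b):=r(0,b)^2$, and let $\ov_0$ be the oval with support function $h_0(u):=h(u,0,0)$. The Splitting Lemma gives \eqref{eqn:collar}, and the Axis Lemma says that $c_0$ is affine.

Substituting the Axis Lemma into \eqref{eqn:A} gives
\[
Au=\nabla_a(p\cdot u)+b\,\nabla_a(v\cdot u)-(v\cdot u)(p+b\,v),
\]
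so $A$ is affine in $b$. At $a=0$, equation \eqref{eqn:euler} becomes
\[
q'(b)\,h_0(u)^2=2\,u\cdot A(0,b)\,u .
\]
Hence $q'$ is affine. If $q'(b)\ne0$ for some $b$, the same equation shows that $h_0^2$ is a positive definite quadratic form. Then $h_0(u)=|Lu|$ for an invertible symmetric matrix $L$, and $\ov_0$ is the ellipse $L(\US^1)$.
\end{proof}

\begin{thm}[Main Theorem]\label{thm:main}
If $M$ is connected and complete and the $C^2$ immersion $F:M\to\R^3$ has \cpo, then $F$ embeds $M$ as a cylinder over a central oval or as a connected component of a nonsingular quadric.
\end{thm}

\begin{proof}
Apply the Collar Theorem to one transverse oval. After an affine change of coordinates, $t=0$, $c_0\equiv0$, and $\ov_0$ is the unit circle unless $q$ is constant. Let $J$ be the component of $\{q>0\}$ that contains $0$. For $I\subset J$ put
\[
S_I:=\bigcup_{z\in I}\sqrt{q(z)}\;\ov_0\times\{z\}.
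\]
Then $S_J$ is a cylinder over a central oval, or is part of the quadric $|x|^2=q(z)$. We shall invert $F$ on the closure of $S_J$.

A \emph{lift} of a set $\Sigma\subset\R^3$ is a continuous map $\sigma:\Sigma\to M$ with $F\circ\sigma=\mathrm{id}$. Since $F$ is locally an embedding, two lifts of a connected set agree everywhere if they agree at one point. For the same reason, a lift of an embedded $C^1$ surface is $C^1$, and so is a local isometry and an open map.

The Collar Theorem provides a lift $\sigma$ of $S_{(-\delta,\delta)}$. Extend it to $S_I$, with the open interval $I\subset J$ as large as possible. Suppose that $I$ has a finite endpoint $t$, say the upper one. Let $C:=\sqrt{q(t)}\,\ov_0\times\{t\}$, which is an oval or a point.

A sequence in $S_I$ that converges to a point of $C$ is Cauchy in the intrinsic metric of $S_I$. Indeed, two late terms can be joined by a short horizontal arc followed by an arc of a meridian, and the latter is short because $\sqrt q$ is continuous and monotone just below $t$. Since $\sigma$ preserves lengths and $M$ is complete, $\sigma$ extends continuously to $C$. As $F$ is a $C^1$ immersion, it follows that
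\begin{itemize}
\item[($*$)] at each $y\in C$, the tangent planes of $S_I$ converge to the tangent plane of $F$ at $\sigma(y)$.
\end{itemize}

\textbf{Claim: $q(t)=0$.} Otherwise $t\in J$. The tangent planes of $S_J$ are not horizontal, so ($*$) makes $\sigma(C)$ a transverse oval. By the Collar Theorem, $F$ embeds a neighborhood $U$ of $\sigma(C)$ as a tube of the form \eqref{eqn:collar}. For $z$ just below $t$, the loop $\sigma(S_{\{z\}})$ lies in $U$, so this tube and $S_J$ have the same section at height $z$. On both surfaces, the center of the section and the square of its centered support function are polynomials in $z$. The two surfaces therefore coincide at all heights near $t$, and $(F|_U)^{-1}$ extends $\sigma$ past $t$. This contradicts the maximality of $I$.

\textbf{Claim: $q'(t)\ne0$.} Since $q(t)=0$, the polynomial $q$ is not constant, and $S_I$ lies on $|x|^2=q(z)$. If $t$ were a double root, $S_I$ would be part of a circular cone with vertex $C$. Its tangent planes would have no limit at $C$, contrary to ($*$).

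So every finite endpoint of $I$ is a simple root of $q$. Hence $I=J$, and the closure $S$ of $S_J$ is a cylinder over a central oval or a component of the nonsingular quadric $|x|^2=q(z)$. We have extended $\sigma$ to a lift of $S$. Its image is open, because $S$ is an embedded $C^1$ surface. Its image is also closed, because $S$ is closed in $\R^3$ and
\[
\sigma(S)=\{m\in F^{-1}(S):\ \sigma(F(m))=m\}.
\]
Since $M$ is connected, $\sigma(S)=M$. Thus $F=\sigma^{-1}$ embeds $M$ as $S$.
\end{proof}

\section{Application to higher dimensions}\label{sec:dim}

An \emph{ovaloid} in $\R^n$ is a compact connected embedded $C^2$ hypersurface with definite second fundamental form. By Hadamard's theorem, it bounds a convex body and its Gauss map is a diffeomorphism. Define transverse ovaloids of an immersion $M^n\to\R^{n+1}$ as in Definition \ref{def:cpo}, with hyperplanes in place of planes. For $n\ge3$, Gur \cite{gur} proved the following result for smooth proper immersions.

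\begin{thm}
Let $n\geq2$, let $F:M^n\to\R^{n+1}$ be a $C^2$ immersion, and let $M$ be connected and complete. Suppose that $F$ has a transverse ovaloid, and that all its transverse ovaloids have central images. Then $F$ embeds $M$ as a cylinder over a central ovaloid or as a connected component of a nonsingular quadric.
\end{thm}

\begin{proof}
Read \S\S\ref{sec:ovals}--\ref{sec:main} with $x,u,a\in\R^n$ and with $\US^{n-1}$ in place of $\US^1$. The only step that needs $n=2$ is the deduction of $A^T=A$ from \eqref{eqn:skew}. To replace it, take any two-dimensional subspace $\Pi\subset\R^n$, and let $u$ maximize $\lambda$ on $\Pi\setminus\{0\}$. By \eqref{eqn:skew}, $y\cdot(A^T-A)u=0$ for all $y\in\Pi$. The skew form defined by $A^T-A$ is thus degenerate on the plane $\Pi$, so it vanishes on $\Pi$. Since $\Pi$ was arbitrary, $A^T=A$.
\end{proof}

\end{document}
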